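\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Proof{\medskip\noindent{\bf Proof: }}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\F{\mathbb{F}}
\def\bK{\mathbf{K}}
\def\bR{\mathbf{R}}
\def\g{\mathfrak{g}}
\def\t{\mathfrak{t}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\m{\mathfrak{m}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Integral K-theory of actions with maximal rank isotropy]
{An integral freeness criterion for the equivariant K-theory
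of actions with maximal rank isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a compact connected Lie group and $X$ a finite $G$--CW
complex whose isotropy subgroups are connected and of maximal rank.
When $\pi_1(G)$ is torsion--free, Adem and G\'omez showed that
$K_G^*(X)$ is rationally a free module over the representation ring.
We prove that it is free integrally if and only if the ordinary
$K$--theory of $X$ is torsion--free, and that the same holds over
every subring of $\Q$. The hypothesis on $\pi_1(G)$ can be removed if
free modules are replaced by maximal Cohen--Macaulay modules. When
the criterion holds, $K_G^*(X)$ is the ring of Weyl group invariants
in the torus equivariant $K$--theory of the fixed set of a maximal
torus. We apply this to spaces of commuting elements and give
examples showing that the result is sharp.
\end{abstract}

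\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group with maximal torus $T$ and
Weyl group $W$. We call a $G$--space $X$ \textsl{admissible} if it is
a finite $G$--CW complex and all of its isotropy subgroups are
connected and of maximal rank. The main theorem of Adem and G\'omez
\cite[Theorem 1.1]{AG} states that if $\pi_1(G)$ is torsion--free and
$X$ is admissible, then $K_G^*(X)\otimes\Q$ is a free module over
$R(G)\otimes\Q$. They also showed that $K_G^*(X)$ itself need not be
free. In this article we determine, for every admissible space,
exactly which primes have to be inverted. For a subring $k\subset\Q$
we write $K_G^*(X;k)=K_G^*(X)\otimes k$ and $R(G;k)=R(G)\otimes k$.

\begin{theorem}\label{main1}
Let $G$ be a compact connected Lie group with $\pi_1(G)$
torsion--free, $X$ an admissible $G$--space and $k$ a subring of
$\Q$. Then $K_G^*(X;k)$ is a free $R(G;k)$--module if and only if the
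abelian group $K^*(X;k)$ is torsion--free.
\end{theorem}

The case $k=\Q$ is the theorem of Adem and G\'omez. The case $k=\Z$
shows for instance that $K_G^*(X)$ is free whenever $H^*(X;\Z)$ is
torsion--free.

\medskip

If $\pi_1(G)$ has torsion then freeness can fail even for an orbit:
$K_G^*(G/T)=R(T)$ is not free over $R(G)$ for $G=PSU(3)$, see
\cite{Steinberg}. The property that survives is that of being a
maximal Cohen--Macaulay module, which is equivalent to freeness when
$\pi_1(G)$ is torsion--free. In these terms the criterion holds for
every $G$, and it can be tested on smaller spaces. Given a prime $p$,
let $S_p\subset T$ be the identity component of the subgroup fixed by
a Sylow $p$--subgroup of $W$.

\begin{theorem}\label{main2}
Let $G$ be any compact connected Lie group, $X$ an admissible
$G$--space and $k$ a subring of $\Q$. The following are equivalent:
\begin{enumerate}
\item $K_G^*(X;k)$ is a maximal Cohen--Macaulay $R(G;k)$--module.
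\item $K^*(X;k)$ is torsion--free.
\item For every prime $p$ not invertible in $k$, the group
$K^*(X^{S_p})$ has no $p$--torsion.
\end{enumerate}
If they hold, then restriction is an isomorphism of
$R(G;k)$--algebras
\[
K_G^*(X;k)\stackrel{\cong}{\longrightarrow}
\big(K^*(X^T;k)\otimes R(T)\big)^W,
\]
and this module has rank $\sum_{i\ge0}\dim_\Q H^i(X^T;\Q)$.
\end{theorem}

Note that $S_p=T$ when $p$ does not divide $|W|$. For spaces of
commuting elements, with the conjugation action, we obtain the
optimal form of \cite[Corollary 1.4]{AG}.

\begin{corollary}\label{commuting}
Let $G$ be a finite product of groups $SU(a)$, $U(b)$ and $Sp(c)$,
and let $n\ge2$. Then $K_G^*(\Hom(\Z^n,G);k)$ is free over $R(G;k)$
if and only if $|W|$ is invertible in $k$.
\end{corollary}

A sufficient condition for integral freeness was given in
\cite[Theorem 1.6]{AG}. It asks that $H^*(X^T;\Z)$ be torsion--free,
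that some subcomplex of $X^T$ meet each $W$--orbit exactly once, and
that the stabilizers of its cells belong to a family with the coset
intersection property, a condition on minimal coset representatives.
It is natural to ask whether the last requirement can be dropped. It
cannot.

\begin{proposition}\label{counterexample}
There is an admissible $U(4)$--space $X$ such that $H^*(X^T;\Z)$ is
torsion--free and a subcomplex of $X^T$ meets each $W$--orbit exactly
once, but $K^*_{U(4)}(X)$ is not free over $R(U(4))$.
\end{proposition}

The difficulty in Theorem \ref{main1} is that $K^*(X)$ only sees
$K_G^*(X)$ near the augmentation ideal $I(G)$, whereas freeness is a
condition at every prime of $R(G)$. Indeed the theorem is false for
disconnected isotropy subgroups of maximal rank
(Example \ref{disconnected}). We resolve $X$ by spaces of commuting
elements in the isotropy Lie algebras, which are induced from
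centralizers of tori. By induction the $K$--theory of these spaces is
Cohen--Macaulay, and this forces it to be a module of Weyl group
invariants. A transfer argument then shows that the resolution is
exact in $K$--theory away from $I(G)$. The same argument applies to
the nontrivial central characters, and this removes the hypothesis on
$\pi_1(G)$.

\medskip

The other general results on these actions that we know of either
are rational or invert $|W|$. Baird \cite{Baird} described their
cohomology by Weyl group invariants, Goertsches and Rollenske
\cite{GR} and Fok \cite{Fok} proved equivariant formality in
characteristic zero, and Adem, Cantarero and G\'omez \cite{ACG}
studied their rational twisted $K$--theory. For general actions the
integral forgetful map $K_G^*(X)\to K^*(X)$ was studied by Matsunaga
and Minami \cite{MM} and by Carlson \cite{Carlson}; our
Proposition \ref{local} is a local statement of the same kind. The use
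of depth in equivariant $K$--theory goes back to Atiyah
\cite[Lecture 7]{Atiyah}; see \cite{FP,GR} for cohomology. Our
resolution is modelled on the Amitsur complexes of Dress \cite{Dress}
and the centralizer decompositions of Jackowski and McClure
\cite{JM}, and we handle its convergence with pro--groups as in
\cite{AS}. The failure of freeness in Corollary \ref{commuting} was
found in \cite[Section 6.5]{AG} for pairs in $SU(2)$. That
$\Hom(\Z^n,G)$ has $p$--torsion in \textsl{cohomology} for every $p$
dividing $|W|$ is due to Kishimoto and Takeda \cite{KT} for special
unitary groups, and to Gritschacher and Hone \cite{GH} in general. We
need torsion in $K$--theory, which we find by an index argument.

\medskip

The article is organized as follows. Section \ref{section actions}
collects basic facts about admissible spaces. In
Section \ref{section modules} we compare the $K$--theory of $X$ with
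that of the fixed sets of tori, and in Section \ref{section descent}
we construct the resolution. Theorems \ref{main1} and \ref{main2} are
proved in Section \ref{section K}. Section \ref{section applications}
contains the applications and examples. The commutative algebra that
we use is listed in the Appendix as (CM1)--(CM5).

\section{Admissible actions and their fixed sets}
\label{section actions}

From now on $G$ is a compact connected Lie group and $X$ is an
admissible $G$--space. All $K$--groups are complex and
$\Z/2$--graded; we refer to \cite{Segal} for their basic properties.
If $H\supset T$ is a closed connected subgroup then $W_H\subset W$
denotes its Weyl group, and we identify $R(H)$ with $R(T)^{W_H}$.
These rings are normal Noetherian domains, finite over $R(G)$. By
induction on cells $K_G^*(X)$ is a finitely generated $R(G)$--module.
The following lemma is standard (compare \cite{Hauschild}).

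\begin{lemma}\label{fixed sets}
Let $S\subset T$ be a subtorus and $M=Z_G(S)$. Then $X^S=M\cdot X^T$,
and this is an admissible $M$--space. Each $M$--orbit in $X^S$ meets
$X^T$ in a single $W_M$--orbit.
\end{lemma}
\Proof Let $x\in X^S$. The torus $S$ lies in a maximal torus of
$G_x$. This is a maximal torus of $M$, so it is conjugate to $T$ in
$M$ and $x\in M\cdot X^T$. The groups $M$ and $M_x=Z_{G_x}(S)$ are
centralizers of tori in compact connected groups, so they are
connected. The last assertion follows from the conjugacy of maximal
tori in $M_x$. In particular, taking $S=1$, we have $(G/H)^T=W/W_H$
for connected $H\supset T$. Thus for any $S$ the set $(G/H)^S$ is a
finite union of $M$--orbits, and the cells of $X$ make $X^S$ a finite
$M$--CW complex. \qed

\medskip

Restriction to $T$ and to $X^T$ defines a homomorphism of
$R(G)$--algebras
\[
\rho_X:K_G^*(X)\to K_T^*(X^T)^W=\big(K^*(X^T)\otimes R(T)\big)^W.
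\]
For $X=G/H$ it is the isomorphism $R(H)\cong R(T)^{W_H}$.

\medskip

The center of $G$ lies in every maximal torus, so it acts trivially
on $X$. Therefore $X$ is also admissible for the central quotients of
$G$ and for the finite connected coverings of $G$. If $C$ is a closed
central subgroup, then splitting bundles into their $C$--isotypical
parts gives a natural decomposition
\begin{equation}\label{central}
K_G^*(X)=\bigoplus_{\chi\in\Hom(C,\mathbb S^1)}K_G^*(X)_\chi
\end{equation}
of $R(G/C)$--modules, compatible with products. The summand for the
trivial character is $K^*_{G/C}(X)$. The same holds for every compact
$G$--pair on which $C$ acts trivially.

\section{Modules over the representation ring}
\label{section modules}

We abbreviate maximal Cohen--Macaulay to MCM. Fix a prime $p$ and
write
\[
\bK_G^*(X)=K_G^*(X;\Z_{(p)}),\qquad \bR(G)=R(G;\Z_{(p)}).
\]
When $\bK_G^*(X)$ is said to be MCM, the ring is understood to be
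$\bR(G)$. The ideal $p\bR(G)$ is prime, because $\bR(G)/p$ embeds in
the domain $\bR(T)/p$. We begin with a lemma which contains the
rational theorem of \cite{AG}.

\begin{lemma}\label{generic}
The map $\rho_X$ becomes an isomorphism after tensoring with $\Q$,
and also after localizing at $p\bR(G)$. The module $K_G^*(X;\Q)$ is
MCM over $R(G;\Q)$, of rank $\sum_i\dim_\Q H^i(X^T;\Q)$.
\end{lemma}
\Proof In either case the localization of $R(T)$ contains an element
$a$ with $\sum_{w\in W}wa=1$. In the first case take $a=1/|W|$, and
in the second take $a=e^\lambda/\sum_w e^{w\lambda}$ for a weight
$\lambda$ with trivial stabilizer. On modules over this localized
ring with a semilinear $W$--action, $b\mapsto\sum_w w(ab)$ is a
natural retraction onto the invariants, so taking invariants is
exact. Hence the source and the target of the localized map $\rho$
both have long exact sequences for pairs. They agree on orbits, and
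so on $X$ by induction on cells.

It follows that $K_G^*(X;\Q)$ is an $R(G;\Q)$--direct summand of the
free $R(T;\Q)$--module $K^*(X^T;\Q)\otimes R(T)$, so it is MCM by
(CM1) and (CM2). If $E$ is the fraction field of $R(T)$, then by
Galois descent $(K^*(X^T)\otimes E)^W$ has dimension
$\dim_\Q K^*(X^T;\Q)$ over $E^W$. This gives the rank. \qed

\begin{proposition}\label{invariants}
If $\bK_G^*(X)$ is MCM and $K^*(X^T)$ has no $p$--torsion, then
$\rho_X\otimes\Z_{(p)}$ is an isomorphism.
\end{proposition}
\Proof A prime of $\bR(G)$ of height at most one either does not
contain $p$ or equals $p\bR(G)$. By Lemma \ref{generic} the map is an
isomorphism at all such primes. Its source is MCM over a domain,
hence torsion--free, so the map is injective. Its target is contained
in a free $\bR(T)$--module, so it is torsion--free too. Suppose that
the cokernel is not zero, and localize at a minimal prime of its
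support. This prime has height at least two. There the source has
depth at least two, the target has depth at least one and the
cokernel has depth zero, which contradicts the depth lemma. \qed

\medskip

Next we show what torsion in $K^*(X)$ says about $K_G^*(X)$ near the
augmentation ideal.

\begin{proposition}\label{local}
\begin{enumerate}[\rm(a)]
\item Suppose that $\pi_1(G)$ is torsion--free and let
$\m=(p,I(G))\subset\bR(G)$. Then $\bK_G^*(X)_\m$ is free over
$\bR(G)_\m$ if and only if $K^*(X)$ has no $p$--torsion.
\item For any $G$, if $K^*(X)$ has no $p$--torsion then neither has
$K^*(X^S)$, for every subtorus $S\subset T$.
\end{enumerate}
\end{proposition}
\Proof (a) As $\pi_1(G)$ is torsion--free, $R(T)$ is free over $R(G)$
\cite{Pittie,Steinberg} and
$K_T^*(X)\cong R(T)\otimes_{R(G)}K_G^*(X)$ (see \cite{McLeod} or
\cite[Lemma 2.5]{BZ}). Choose subtori
$1=T_0\subset T_1\subset\dots\subset T_r=T$ with $\dim T_i=i$, and
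characters $z_i$ of $T_i$ with kernel $T_{i-1}$. Let $A_i$ and $N_i$
be the localizations of $R(T_i)$ and $K^*_{T_i}(X)$ at $(p,I(T_i))$,
and put $f_i=1-z_i$. Then $A_{i-1}=A_i/f_i$, and the Gysin sequence
for the unit circle $T_i/T_{i-1}$ of $z_i$ gives exact sequences
\begin{equation}\label{gysin}
0\to N_i/f_iN_i\to N_{i-1}\to\ker(f_i:N_i\to N_i)\to0.
\end{equation}
In particular each $N_i$ is finitely generated. The map
$\bR(G)_\m\to A_r$ is faithfully flat, so $\bK_G^*(X)_\m$ is free if
and only if $N_r$ is. Since $N_0=\bK^*(X)$, it suffices to show that
$N_i$ is free if and only if $N_{i-1}$ is free.

If $N_i$ is free then $N_{i-1}=N_i/f_iN_i$ is free. In the same way,
starting from Lemma \ref{generic} and (CM1), we see that $N_i[1/p]$
is projective over $A_i[1/p]$ for all $i$. Suppose now that $N_{i-1}$
is free, and let $\tau\subset N_i$ be the submodule of $p$--power
torsion elements. Multiplication by $f_i$ is injective on
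$N_i/\tau\subset N_i[1/p]$. Thus $\tau/f_i\tau$ embeds in
$N_i/f_iN_i$, and hence in $N_{i-1}$, which has no $p$--torsion. By
Nakayama's lemma $\tau=0$. So $f_i$ is injective on $N_i$ and
$N_i/f_iN_i=N_{i-1}$ is free over $A_i/f_i$. This implies that $N_i$
is free.

(b) After passing to a finite covering we may assume that $\pi_1(G)$
is torsion--free. Choose the flag above so that $S=T_i$ for some $i$.
Then $N_i$ is free, and so is its localization at the prime
$\p=pR(S)$. No element $1-e^\lambda$ with $\lambda\ne0$ lies in $\p$,
so the localization theorem \cite[Proposition 4.1]{Segal} identifies
this module with $K^*(X^S)\otimes R(S)_\p$. As $R(S)_\p$ is
faithfully flat over $\Z_{(p)}$, the group $K^*(X^S)$ has no
$p$--torsion. \qed

\medskip

The Cohen--Macaulay property also passes to fixed sets. This is
needed only for groups whose fundamental group has torsion.

\begin{proposition}\label{levi}
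Let $S\subset T$ be a circle and $M=Z_G(S)$. If $\bK_G^*(X)$ is MCM,
then so is $\bK_M^*(X^S)$.
\end{proposition}
\Proof By (\ref{central}) the characters of $S$ define compatible
$\Z$--gradings on the rings $\bR(M)\subset\bR(T)$ and on the module
$\bK_M^*(X^S)$. By (CM4) it is enough to consider a homogeneous prime
$\q$ of $\bR(M)$. Let $\mathfrak Q$ be a prime of $\bR(T)$ over $\q$.
The prime generated by the homogeneous elements of $\mathfrak Q$ also
lies over $\q$, so $\mathfrak Q$ is homogeneous.

Suppose that $w\in W$ lies in the inertia group of $\mathfrak Q$;
that is, $e^{w\lambda}-e^\lambda\in\mathfrak Q$ for all weights
$\lambda$. Since $\mathfrak Q$ is homogeneous and $e^\lambda$ is a
unit, $w\lambda$ and $\lambda$ must have the same restriction to $S$.
Thus $w$ acts trivially on $S$, and $w\in W_M$. Now the quotient by a
subgroup containing the inertia group of a point is \'etale, at the
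image of that point, over the quotient by the whole group
\cite[Expos\'e V, Proposition 2.2]{SGA1}. Therefore
$\bR(G)\to\bR(M)$ is \'etale at $\q$. By (CM3) it remains to show
that restriction gives an isomorphism
\[
\theta_X:\bR(M)_\q\otimes_{\bR(G)}\bK_G^*(X)\to\bK_M^*(X^S)_\q.
\]

By flatness and induction on cells we may assume that $X=G/H$ with
$T\subset H$. Lemma \ref{fixed sets} identifies $\theta_X$ with the
map
\[
\bR(M)_\q\otimes_{\bR(G)}\bR(T)^{W_H}\to
\Map_{W_M}(W/W_H,\bR(T))_\q
\]
that sends $a\otimes b$ to the function $w\mapsto a\cdot w(b)$. By
flatness this is obtained from the map for $H=T$ by taking
$W_H$--invariants, so we may assume that $H=T$. Then $\theta_X$ is a
finite homomorphism of rings, both torsion--free over $\bR(G)$. By
Galois theory it becomes an isomorphism over the fraction field of
$\bR(G)$. Its source is a localization of an \'etale
$\bR(T)$--algebra, and so is normal. Hence $\theta_X$ is an
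isomorphism. \qed

\section{Descent from centralizers of tori}\label{section descent}

Let $\t\subset\g$ be the Lie algebras of $T\subset G$, and let
$\Omega\subset\t$ be a nonempty finite $W$--invariant set. For
$n\ge0$ define
\[
X_n=G\cdot(X^T\times\Omega^{n+1})\subset X\times\g^{n+1}.
\]
Given $\omega\in\Omega^{n+1}$, let $S_\omega\subset T$ be the smallest
subtorus whose Lie algebra contains all the entries of $\omega$. The
isotropy subgroup of $\omega$ is $G_\omega=Z_G(S_\omega)$, and its
Weyl group is the stabilizer $W_\omega$. Elements of $\Omega^{n+1}$
which are conjugate under $G$ are conjugate under $W$. Hence the
fiber of $X_n\to\g^{n+1}$ over $\omega$ is
$G_\omega\cdot X^T=X^{S_\omega}$, and
\begin{equation}\label{Xn}
X_n\cong\coprod_{\omega\in\Omega^{n+1}/W}
G\times_{G_\omega}X^{S_\omega}.
\end{equation}
Thus $X_n$ is admissible and $(X_n)^T=X^T\times\Omega^{n+1}$.

Deleting entries in $\g^{n+1}$ makes $X_\bullet$ a semi--simplicial
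$G$--space augmented over $X$. Let $F_m(X)$ be the $m$--skeleton of
its realization, the quotient of $\coprod_{n\le m}X_n\times\Delta^n$
by the face identifications. It is a compact Hausdorff $G$--space
over $X$, natural in $X$.

\medskip

We shall use two kinds of cohomology theories $h^*$. Each takes
values in modules over a ring $A$ and has an associated $W$--module
$U$.
\begin{enumerate}[(i)]
\item For a prime $\p$ of $\bR(G)$, let $h^*=\bK_G^*(-)_\p$,
$A=\bR(G)_\p$ and $U=\bR(T)_\p$.
\item If $G$ is semisimple with center $Z$ and $\chi$ is a character
of $Z$, let $h^*=\bK_G^*(-)_\chi$, $A=\bR(G/Z)$ and $U=\bR(T)_\chi$.
\end{enumerate}
In both cases $\rho_X$ induces a map
$h^*(X)\to(K^*(X^T)\otimes U)^W$, for which we keep the same name.

\begin{definition}
A \textsl{partition of unity} on $U$ indexed by $\Omega$ is a family
of additive maps $\varepsilon_\xi:U\to U$, for $\xi\in\Omega$, such
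that $\sum_\xi\varepsilon_\xi=1$ and
$w\varepsilon_\xi w^{-1}=\varepsilon_{w\xi}$ for all $w\in W$.
\end{definition}

The maps $\varepsilon_\xi$ are not required to be $A$--linear.

\begin{theorem}\label{descent}
Suppose that $U$ has a partition of unity indexed by $\Omega$. Assume
that $K^*(X^T)$ has no $p$--torsion and that
$\bK^*_{G_\omega}(X^{S_\omega})$ is MCM for all $n\ge0$ and
$\omega\in\Omega^{n+1}$. Then the sequence
\begin{equation}\label{resolution}
0\to h^*(X)\to h^*(X_0)\to h^*(X_1)\to\cdots,
\end{equation}
given by the alternating sums of the face maps, is exact, and
$h^*(X)$ is an MCM $A$--module.
\end{theorem}
\Proof For an admissible space $Y$ put $B(Y)=K^*(Y^T)\otimes U$ and
consider the complex
\begin{equation}\label{amitsur}
0\to B(Y)^W\to\Map_W(\Omega,B(Y))\to\Map_W(\Omega^2,B(Y))\to\cdots.
\end{equation}
It is exact, because the formula
\[
(s\phi)(\xi_1,\dots,\xi_n)=\sum_{\xi\in\Omega}
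(1\otimes\varepsilon_\xi)\,\phi(\xi,\xi_1,\dots,\xi_n)
\]
takes equivariant maps to equivariant maps and defines a contracting
homotopy. The maps $\rho_Y,\rho_{Y_0},\rho_{Y_1},\dots$ form a chain
map from the complex (\ref{resolution}) for $Y$ to (\ref{amitsur}).

We regard towers of abelian groups as objects of the abelian category
of pro--groups, and groups as constant towers.

\medskip

\noindent{\bf Claim 1:} If $\rho_{Y_n}$ is an isomorphism on $h^*$
for all $n\ge0$, then restriction to $Y_0$ induces a pro--isomorphism
$\{h^*(F_m(Y))\}_{m\ge1}\to B(Y)^W$.

The skeletal filtration of $F_m(Y)$ gives a spectral sequence whose
first page is the complex $h^*(Y_0)\to\dots\to h^*(Y_m)$, see
\cite{SegalSS}. By the exactness of (\ref{amitsur}), the second page
has $B(Y)^W$ in column $0$ and vanishes in columns $1,\dots,m-1$.
Thus we have a map $h^*(F_m(Y))\to B(Y)^W$, and every element of its
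kernel restricts to zero on $F_{m-1}(Y)$. In the spectral sequence of
$F_{m+1}(Y)$ the differentials $d_2,\dots,d_m$ from column $0$ have
zero target, which means that every element of $B(Y)^W$ extends to
$F_m(Y)$. So the maps are surjective and their kernels form a tower
with zero transition maps. This proves the claim.

\medskip

\noindent{\bf Claim 2:} For every admissible $Y$ the map
$h^*(Y)\to\{h^*(F_m(Y))\}_{m\ge1}$ is a pro--isomorphism.

If $Y$ is an orbit then each $Y_n$ is a finite union of orbits. So
$\rho_Y$ and all the $\rho_{Y_n}$ are isomorphisms, and the assertion
follows from Claim 1. Suppose that $Y$ is obtained from $Y'$ by
attaching a cell $G/H\times\D^d$. Then $F_m(Y')$ is the inverse image
of $Y'$ in $F_m(Y)$, and the characteristic map of the cell induces a
relative homeomorphism
\[
F_m(G/H)\times(\D^d,\partial\D^d)\to(F_m(Y),F_m(Y')).
\]
Therefore $h^*(Y,Y')\to h^*(F_m(Y),F_m(Y'))$ is the map for $G/H$
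with degrees shifted by $d$. The claim follows by induction on cells
and the five lemma for pro--groups.

\medskip

Now take $Y=X$. By (\ref{Xn}), $\rho_{X_n}$ is the direct sum of the
maps $\rho$ for the $G_\omega$--spaces $X^{S_\omega}$. These are
$p$--local isomorphisms by Proposition \ref{invariants}, so
$\rho_{X_n}$ is an isomorphism on $h^*$. The two claims show that
$\rho_X:h^*(X)\to B(X)^W$ is a pro--isomorphism of constant towers,
hence an isomorphism. So (\ref{resolution}) is isomorphic to
(\ref{amitsur}) and is exact. Its differentials are $A$--linear, and
each $h^*(X_n)$ is MCM over $A$ by (\ref{Xn}), (CM1) and (CM2). We
conclude by (CM5). \qed

\begin{corollary}\label{away}
Let $G\ne1$ be semisimple with center $Z$. Assume that $K^*(X^T)$ has
no $p$--torsion and that $\bK^*_{Z_G(S)}(X^S)$ is MCM for every
nontrivial subtorus $S\subset T$. Then
\begin{enumerate}[\rm(a)]
\item $\bK_G^*(X)_\p$ is MCM over $\bR(G)_\p$ for every prime $\p$
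that does not contain $I(G)$;
\item $\bK_G^*(X)_\chi$ is MCM over $\bR(G/Z)$ for every nontrivial
character $\chi$ of $Z$.
\end{enumerate}
\end{corollary}
\Proof The stabilizer in $W$ of a nonzero weight fixes a nonzero
vector in $\t$, and there are finitely many such stabilizers. So we
can choose a finite $W$--invariant set $\Omega\subset\t\setminus\{0\}$
and a $W$--equivariant map $c$ from the set of nonzero weights to
$\Omega$. All the tori $S_\omega$ are nontrivial, so by
Theorem \ref{descent} it suffices to construct partitions of unity.

(a) The ideal $I(G)$ is spanned by the elements
$f_\lambda=\sum_{\mu\in W\lambda}(e^\mu-1)$ with $\lambda\ne0$. Choose
$\lambda$ with $f_\lambda\notin\p$, and let $\varepsilon_\xi$ be
multiplication by
\[
\frac1{f_\lambda}\sum_{\mu\in W\lambda,\ c(\mu)=\xi}(e^\mu-1).
\]

(b) The group $\bR(T)_\chi$ has as a $\Z_{(p)}$--basis the characters
$e^\mu$ that restrict to $\chi$, and all these weights $\mu$ are
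nonzero. Let $\varepsilon_\xi$ be the projection onto the span of
those with $c(\mu)=\xi$. \qed

\section{Equivariant $K$--theory}\label{section K}

We first prove the criterion one prime at a time.

\begin{theorem}\label{plocal}
Let $G$ be a compact connected Lie group, $X$ an admissible
$G$--space and $p$ a prime. Then $\bK_G^*(X)$ is MCM if and only if
$K^*(X)$ has no $p$--torsion.
\end{theorem}
\Proof Let $\bar G=G/Z(G)$ and let $\tilde G$ be its universal
covering group. There are finite coverings
\[
\tilde G\times T'\to G\to\bar G\times T'',
\]
where $T'$ and $T''$ are tori acting trivially on $X$. By
(\ref{central}), (CM1) and (CM2), the MCM property passes from a
finite covering group to its quotient. A torus factor that acts
trivially adjoins Laurent variables to both the ring and the module,
which has no effect by (CM3). Thus
\[
\bK^*_{\tilde G}(X)\text{ is MCM}\ \Longrightarrow\
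\bK^*_G(X)\text{ is MCM}\ \Longrightarrow\
\bK^*_{\bar G}(X)\text{ is MCM}.
\]
It is therefore enough to prove the following two statements.
\begin{enumerate}[(I)]
\item If $K^*(X)$ has no $p$--torsion then $\bK^*_{\tilde G}(X)$ is
MCM.
\item If $\bK^*_{\bar G}(X)$ is MCM then $K^*(X)$ has no
$p$--torsion.
\end{enumerate}
Both are clear if $\bar G=1$. We assume that $\bar G\ne1$ and argue
by induction on $\dim G$. The groups $\tilde G$ and $\bar G$ are
semisimple, so the centralizers of their nontrivial tori have
dimension less than $\dim G$, and the theorem holds for them. The
subtori of corresponding maximal tori $\tilde T$ and $\bar T$ are in
bijection and have the same fixed sets. Consider the condition
\begin{itemize}
\item[$(*)$] $K^*(X^S)$ has no $p$--torsion, for every nontrivial
subtorus $S\subset\tilde T$.
\end{itemize}
By induction, $(*)$ implies the hypotheses of Corollary \ref{away}
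for $\tilde G$.

Suppose that $K^*(X)$ has no $p$--torsion. Then $(*)$ holds by
Proposition \ref{local}(b). By Corollary \ref{away}(a) the module
$\bK^*_{\tilde G}(X)$ is MCM at each prime not containing
$I(\tilde G)$. The remaining primes are contained in
$\m=(p,I(\tilde G))$, since $\bR(\tilde G)$ modulo $I(\tilde G)$ is
$\Z_{(p)}$. The module is free at $\m$ by Proposition \ref{local}(a).
This proves (I).

Suppose that $\bK^*_{\bar G}(X)$ is MCM. If $S\subset\bar T$ is a
circle, then Proposition \ref{levi} and induction show that
$K^*(X^S)$ has no $p$--torsion. Every nontrivial torus contains a
circle, so Proposition \ref{local}(b), applied to the
$Z_{\bar G}(S)$--spaces $X^S$, gives $(*)$. Decompose
$\bK^*_{\tilde G}(X)$ under the center of $\tilde G$. The summands
for the nontrivial characters are MCM over $\bR(\bar G)$ by
Corollary \ref{away}(b), and the remaining summand is
$\bK^*_{\bar G}(X)$. By (CM2) the module $\bK^*_{\tilde G}(X)$ is MCM
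over $\bR(\tilde G)$, and so it is projective by (CM1). Now
Proposition \ref{local}(a) gives (II). \qed

\begin{proposition}\label{sylow}
The group $K^*(X)$ has $p$--torsion if and only if $K^*(X^{S_p})$
does.
\end{proposition}
\Proof One implication is Proposition \ref{local}(b). For the other,
suppose that $K^*(X^{S_p})$ has no $p$--torsion. Choose $\xi\in\t$
generating a dense one--parameter subgroup of $S_p$, and let
$\Omega=W\xi$. Every $S_\omega$ contains a $W$--conjugate of $S_p$.
By Proposition \ref{local}(b), applied to the fixed set of this
conjugate, $K^*(X^{S_\omega})$ and $K^*(X^T)$ have no $p$--torsion.
So $\bK^*_{G_\omega}(X^{S_\omega})$ is MCM by Theorem \ref{plocal}.
As $\xi$ is fixed by a Sylow $p$--subgroup, $|\Omega|$ is prime to
$p$, and the constant family $1/|\Omega|$ is a partition of unity.
Theorem \ref{descent} shows that $\bK_G^*(X)$ is MCM at every prime.
By Theorem \ref{plocal}, $K^*(X)$ has no $p$--torsion. \qed

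\medskip

\noindent{\bf Proof of Theorems \ref{main1} and \ref{main2}:} By
Lemma \ref{generic} the module $K_G^*(X;k)$ has the stated rank and
is MCM at all primes of residue characteristic zero. So it is MCM if
and only if $K_G^*(X;\Z_{(p)})$ is MCM for every prime $p$ not
invertible in $k$. The equivalences in Theorem \ref{main2} now follow
from Theorem \ref{plocal} and Proposition \ref{sylow}. If the
conditions hold, then $\rho_X$ is an isomorphism at each such $p$ by
Propositions \ref{local}(b) and \ref{invariants}, and rationally by
Lemma \ref{generic}. Hence $\rho_X\otimes k$ is an isomorphism.
Theorem \ref{main1} follows from Theorem \ref{main2} and (CM1). \qed

\section{Applications and examples}\label{section applications}

\subsection{The conjugation action}
If $\pi_1(G)$ is torsion--free then $G$ with the conjugation action
is admissible \cite[Example 2.3]{AG}. In this case
Theorem \ref{main1} says that Hodgkin's theorem that $K^*(G)$ is
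torsion--free \cite{Hodgkin} is equivalent to the theorem of
Brylinski and Zhang that $K_G^*(G)$ is free \cite{BZ}. Since
$H^*(G;\Z)$ can have torsion, $K^*(X)$ cannot be replaced by
$H^*(X;\Z)$ in our criterion.

\subsection{Commuting elements}
The description of $K_G^*(X)$ by invariants gives an obstruction to
freeness.

\begin{proposition}\label{index}
Let $X$ be admissible. Suppose that $X^T$ is a closed connected
smooth manifold on which $W$ acts smoothly and faithfully, preserving
an almost complex structure. Then $K^*(X)$ has $p$--torsion for every
prime $p$ dividing $|W|$.
\end{proposition}
\Proof Write $Y=X^T$ and $N=N_G(T)$. Choose $y\in Y$ with trivial
stabilizer in $W$, and an open ball $D$ around $y$ whose closure is
disjoint from its other $W$--translates. The points of $\bar D$ have
isotropy subgroup $T$ and lie in distinct $G$--orbits. Thus
$G\cdot D\cong G/T\times D$. This set is open in $X$, as its
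complement $G\cdot(Y\setminus WD)$ is compact. Let $u\in K_G^0(X)$ be
the extension by zero of the pullback to $G/T\times D$ of the Bott
class of $D$.

The almost complex structure provides equivariant push--forward maps
\cite{ASi}. The restriction of $u$ to $K_N^0(Y)$ is $i_!(1)$, where
$i:Wy\to Y$ is the inclusion. Its push--forward to a point is
therefore the regular representation of $W$, viewed in $R(N)$. Taking
the multiplicity of the trivial representation, we obtain an additive
map
\[
\ell:K_G^0(X)\to K_N^0(Y)\to R(N)\to\Z
\]
with $\ell(u)=1$. On the other hand $Y$ is connected, so the
push--forward $\beta\in K^0(Y)$ of $1$ from a point does not depend
on the point. It is $W$--invariant, and
$\rho_X(u)=|W|\,\beta\otimes1$.

If $K^*(X)$ has no $p$--torsion then $\rho_X\otimes\Z_{(p)}$ is an
isomorphism by Theorem \ref{main2}. Hence $u$ is divisible by $|W|$
in $K_G^0(X;\Z_{(p)})$. Applying $\ell$ shows that $|W|$ is a unit in
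$\Z_{(p)}$. \qed

\medskip

\noindent{\bf Proof of Corollary \ref{commuting}:} The space
$\Hom(\Z^n,G)$ is a compact real algebraic $G$--set, so it is a
finite $G$--CW complex \cite{PS}. Its isotropy subgroups are
connected and of maximal rank \cite[Section 2]{AG}, and its
$T$--fixed set is $T^n$. If $|W|$ is invertible in $k$ then condition
(3) of Theorem \ref{main2} holds, so the module is free. For the
converse, note that $W$ acts faithfully on $T^2$ and preserves the
complex structure coming from $\t^2=\t\otimes\C$. By
Proposition \ref{index}, $K^*(\Hom(\Z^2,G))$ has $p$--torsion for all
$p$ dividing $|W|$. Since $\Hom(\Z^2,G)$ is a retract of
$\Hom(\Z^n,G)$, the same is true for every $n\ge2$, and
Theorem \ref{main1} applies. \qed

\subsection{Disconnected isotropy subgroups}
Maximal rank alone does not suffice in Theorem \ref{main1}, even for
acyclic spaces.

\begin{example}\label{disconnected}
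Let $G=SU(2)$ and $N=N_G(T)$. Let $E$ be the unreduced suspension of
$G/N=\mathbb{RP}^2$, based at a cone point, and let
$X=E\wedge(\mathbb S^1\cup_3\D^2)$, with trivial action on the second
factor. The isotropy subgroups are $G$ and the conjugates of $N$. The
space $X$ is acyclic, so $K^*(X)=\Z$. The map $R(G)\to R(N)$ is
injective, and its cokernel is the infinite cyclic group generated by
$1-\mathrm{sgn}$. Thus $\tilde K_G^*(E)\cong\Z$ and
$K_G^*(X)\cong R(G)\oplus\Z/3$, which is not free.
\end{example}

\subsection{Fundamental domains}
We finish by constructing the space in
Proposition \ref{counterexample}. Let $G=U(4)$ and $W=\Sigma_4$. For
$J\subset\{1,2,3,4\}$ let $H_J$ be the subgroup generated by $T$ and
the unitary group on the coordinates in $J$; its Weyl group is
$\Sigma_J$. Let $L$ be the union of the faces $123$, $124$ and $134$
of a tetrahedron with vertices $1,2,3,4$. For $x\in L$ let $H_x$ be
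$G$ if $x$ is a vertex, $H_{ij}$ if $x$ is interior to the edge $ij$,
and $T$ otherwise. Define
\[
X=(G\times L)/\sim,\qquad (gh,x)\sim(g,x)\ \text{ for }h\in H_x.
\]
This space is admissible, and $L\subset X^T$ meets each $W$--orbit
exactly once.

\medskip

\noindent{\bf Proof of Proposition \ref{counterexample}:} For a
$W$--module $V$ write $V_J=V^{\Sigma_J}$, and consider the cellular
coboundary
\[
\delta_V:\bigoplus_{i<j}V_{ij}\to V^3,\qquad
\delta_V(a)_{1ij}=a_{1i}+a_{ij}-a_{1j}\quad(2\le i<j\le4).
\]
The cellular exact sequences give
$K_G^0(X)\cong R(G)\oplus\coker\delta_{R(T)}$, and for every field
$F$ they give $H^2(X^T;\Z)\otimes F\cong\coker\delta_{F[W]}$.

An element of $\ker\delta_V$ is the same as a triple of elements
$a_{1i}\in V_{1i}$ with $a_{1j}-a_{1i}\in V_{ij}$. Put $a=a_{12}$,
$b=a_{13}+(23)a$ and $c=a_{14}+(24)a$. Since $v+(ij)v\in V_{ij}$ for
all $v$, the three conditions become
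\[
b\in V_{123},\qquad c\in V_{124},\qquad a_{14}+(34)a_{13}\in V_{134}.
\]
Apply $(24)$ to the last one and use $(24)(34)(23)=(34)$. This
identifies $\ker\delta_V$ with the kernel of
\begin{align*}
\phi:V_{12}\oplus V_{123}\oplus V_{124}&\to V_{12}/V_{123},\\
(a,b,c)&\mapsto c+(34)b-a-(34)a.
\end{align*}
The cokernel of $\phi$ is
\[
Q=V_{12}\big/\big((1+(34))V_{12}+V_{123}+V_{124}\big).
\]

Take first $V=F[W]$. The source and target of $\delta_V$ both have
dimension $72$, and those of $\phi$ have dimensions $20$ and $8$.
Hence $\dim\coker\delta_V=12+\dim Q$. We may identify $V_{12}$ with
the span of the tensors $e_i\otimes e_j$, $i\ne j$, in
$F^4\otimes F^4$, where $(34)$ exchanges the factors. Then $V_{123}$
and $V_{124}$ are spanned by the sums over one of the two indices. It
follows that $Q\cong\bigwedge^2(F^4/\langle e_1+\dots+e_4\rangle)$,
which has dimension $3$ for every $F$. So
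$H^2(X^T;\Z)\cong\Z^{15}$. As $X^T$ has dimension two,
$H^*(X^T;\Z)$ is torsion--free. If $F$ is the fraction field of
$R(G)$ then $R(T)\otimes_{R(G)}F\cong F[W]$ by the normal basis
theorem, so $\coker\delta_{R(T)}$ has rank $15$.

Now reduce $\delta_{R(T)}$ modulo $\m=(2,I(G))$. This replaces $V$ by
$R(T)/\m R(T)$, and $V_J$ by $R(H_J)/\m R(H_J)$. As $R(H_J)$ is a
direct summand of $R(T)$ over $R(G)$ \cite{Pittie,Steinberg}, the
$V_J$ are subspaces of $V$ of the same dimensions as before. They
decrease with $J$, are permuted by $W$, and satisfy
$V_J\subset V^{\Sigma_J}$ and $(1+(ij))V\subset V_{ij}$. These
properties suffice for the substitution above to embed $\ker\phi$ in
the kernel of the reduced map $\delta$. Therefore
\[
\dim_{\F_2}\big(\coker\delta_{R(T)}\otimes_{R(G)}R(G)/\m\big)
\ge12+\dim Q.
\]
Let $z_1,\dots,z_4$ be the coordinate characters of $T$, and put
$x=z_3-1$, $y=z_4-1$. Then
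\[
V_{12}=\F_2[x,y]/(x^3+x^2y+xy^2+y^3,\ y^4),
\]
the transposition $(34)$ exchanges $x$ and $y$, and $V_{124}$,
$V_{123}$ are spanned by the powers of $x$ and of $y$ respectively.
Modulo these powers and the elements $x^iy^j+x^jy^i$, the polynomial
ring has as a basis the $x^iy^j$ with $i\ge j\ge1$. In degrees at
most five the image of the ideal is spanned by $x^2y^2$ and $x^4y$.
So $xy$, $x^2y$, $x^3y$ and $x^3y^2$ are linearly independent in $Q$.
Thus $\coker\delta_{R(T)}$ has rank $15$ but needs at least $16$
generators at $\m$. It is not projective, and $K_G^*(X)$ is not free.
\qed

\medskip

By Theorem \ref{main1} the group $K^*(X)$ has $2$--torsion in this
example.

\section{Appendix}

A finitely generated module $N$ over a Noetherian ring $A$ is
\textsl{maximal Cohen--Macaulay} (MCM) if
$\depth N_\p\ge\dim A_\p$ for every prime $\p$, the zero module having
infinite depth. The \textsl{depth lemma}
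\cite[Proposition 1.2.9]{BH} says that for an exact sequence
$0\to N'\to N\to N''\to0$ over a local ring,
\begin{align*}
\depth N'&\ge\min(\depth N,\ \depth N''+1),\\
\depth N''&\ge\min(\depth N,\ \depth N'-1).
\end{align*}
We have used the following standard facts. All rings are Noetherian
and all modules are finitely generated.

\medskip

\noindent{\bf(CM1)} Finite direct sums and direct summands of MCM
modules are MCM. Over a regular ring the MCM modules are the
projective ones, by the Auslander--Buchsbaum formula. If $\pi_1(G)$
is torsion--free then $R(G;k)$ has the form
$k[x_1,\dots,x_a,y_1^{\pm1},\dots,y_b^{\pm1}]$ \cite{Pittie}. This
ring is regular, and as $k$ is a principal ideal domain its
projective modules are free \cite{Swan}.

\medskip

\noindent{\bf(CM2)} If $A\subset B$ is a finite extension of normal
domains, then a $B$--module is MCM over $B$ if and only if it is MCM
over $A$. Indeed its depth at $\p\subset A$ is the minimum of its
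depths at the primes over $\p$, and by going down all of these have
the same height as $\p$.

\medskip

\noindent{\bf(CM3)} If $A\to B$ is a flat local homomorphism with
Cohen--Macaulay closed fiber, then $N$ is MCM over $A$ if and only if
$B\otimes_AN$ is MCM over $B$
\cite[Proposition 1.2.16 and Theorem A.11]{BH}. This applies to the
local rings of \'etale extensions and of Laurent polynomial
extensions.

\medskip

\noindent{\bf(CM4)} A graded module over a $\Z$--graded ring is MCM
if it is so at every homogeneous prime. Indeed, passing from a
non--homogeneous prime to the prime generated by its homogeneous
elements lowers both height and depth by one
\cite[Theorems 1.5.8 and 1.5.9]{BH}.

\medskip

\noindent{\bf(CM5)} If $0\to N\to N^0\to N^1\to\cdots$ is an infinite
exact sequence and all the $N^i$ are MCM, then $N$ is MCM. This
follows by localizing at $\p$ and applying the depth lemma
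$\dim A_\p$ times.

\end{document}
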